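# Phase transition results for the graph minor theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the threshold between provability and unprovability for the finite graph minor theorem: for all graphs, for planar graphs and for every minor-closed class.

Weiermann's phase transition programme asks for which parameter functions $f$ a true statement $\varphi_f$ is provable in a given theory. For Friedman's finite form of Kruskal's theorem the answer is known. Loebl and Matoušek [12] placed the threshold among the multiples of $\log i$, and Weiermann [20] found the exact multiple. The finite graph minor theorem is much stronger: Friedman, Robertson and Seymour [8] showed that $\Pi^1_1\text{-}\mathrm{CA}_0$ does not prove it. Its threshold has remained open.

The closest earlier work is by Bovykin [4]. For planar graphs he obtained the threshold $\log i/\log\gamma$, where $\gamma$ is the growth constant of unlabelled planar graphs. His unprovability result is for $\mathrm{ATR}_0$, and it assumes an unproved conjecture on the proportion of connected graphs in certain planar classes. For arbitrary graphs he gave upper and lower bounds. We show that for arbitrary graphs the threshold is $\log i/H^{-1}(i)$, where $H$ outgrows the provably total functions of the theory. We prove the planar threshold unconditionally, and for $\Pi^1_1\text{-}\mathrm{CA}_0$. We then find the threshold for every minor-closed class.

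The method comes from Pelupessy's treatment of Ramsey-like theorems [16], which derives both sides of a transition from estimates for *constant* parameter functions. For graph minors these estimates have to be taken in suitable subclasses. The main combinatorial step, Lemma 7, shows that subclasses of bounded path-width are large enough. No ordinal analysis of the full graph minor theorem is needed.

Section 1 states the theorems and the transition results. Section 2 proves unprovability and Section 3 proves provability. Section 4 compares the results with the usual heuristic for thresholds.

## 1 Finite minor theorems

### 1.1 Graph minors

Graphs are finite and simple, and are counted up to isomorphism. We write $|G|$ for the number of vertices, $G\preceq G'$ if $G$ is a minor of $G'$, and $G\sqcup G'$ for disjoint union. In formal statements a minor-closed class is given by its finitely many excluded minors. It is *proper* if it omits some graph. Logarithms are binary and parameter functions take nonnegative real values.

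**Definition 1.** A sequence $G_1,\dots,G_N$ is *bad* if there are no $i<j$ with $G_i\preceq G_j$.

The graph minor theorem [17] and König's lemma give the following for every class $\mathcal C$.

**Theorem 1** ($\mathrm{GM}_f(\mathcal C)$). *For every $x$ there exists $N$ such that no sequence $G_1,\dots,G_N$ in $\mathcal C$ with $|G_i|\le x+f(i)$ is bad.*

**Definition 2.** The least such $N$ is $M_f^{\mathcal C}(x)$. We omit $\mathcal C$ when it is the class of all graphs.

Adding a constant to $f$ does not affect $\mathrm{GM}_f(\mathcal C)$, and increasing $f$ strengthens it.

Let $\mathsf P^+$ be $\Pi^1_1\text{-}\mathrm{CA}_0$ together with all true $\Pi^0_1$ sentences. It proves a $\Pi^0_2$ sentence exactly when the least witness is bounded by a provably total recursive function of $\Pi^1_1\text{-}\mathrm{CA}_0$. We also use that $\mathrm{RCA}_0$ is conservative over $\mathrm I\Sigma_1$.

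### 1.2 Labelled trees

**Definition 3.** Let $T,T'$ be finite rooted trees with vertex labels $l(v)\in\{0,\dots,n-1\}$. We write $T\le T'$ if there is an injection $\varphi\colon T\to T'$ which preserves infima and labels and satisfies the *gap condition*: if $y$ is a child of $x$ and $\varphi(x)<z<\varphi(y)$, then $l(z)\ge l(y)$.

Let $E(n,a)$ be the least $N$ such that every sequence $T_1,\dots,T_N$ of such trees with $|T_i|\le ai$ contains $T_i\le T_j$ with $i<j$.

**Theorem 2.**

1. *No provably total recursive function of $\Pi^1_1\text{-}\mathrm{CA}_0$ bounds $E$.*
2. *For each fixed $w$, $\Pi^1_1\text{-}\mathrm{CA}_0$ proves $\mathrm{GM}_{\mathrm{id}}$ for the graphs of tree-width at most $w$.*

*Proof:* Item (1) is due to Friedman, see [19]. For (2), the theory proves that these graphs are well-quasi-ordered [8] (see also [10]), and it proves König's lemma. □

### 1.3 Constant parameters

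Let $u_{\mathcal C}(n)$ be the number of graphs in $\mathcal C$ with at most $n$ vertices, including the empty graph. The terms of a bad sequence are distinct. Conversely, distinct graphs form a bad sequence when they are listed by nonincreasing number of vertices plus edges. So for the constant function $k$,
$$M_k^{\mathcal C}(x)=u_{\mathcal C}(x+k)+1 .$$

We use two facts about a graph with $n\ge1$ vertices and no $K_h$ minor. Their proofs are elementary inductions on finite graphs and go through in $\mathrm{RCA}_0$.

* **(F1)** It has a vertex of degree at most $d=2^h$, and hence at most $dn$ edges [13].
* **(F2)** Deleting a suitable set of at most $h^{3/2}\sqrt n$ vertices leaves components with at most $2n/3$ vertices each [1].

The next lemma combines counting by separators, as in [7], with the subadditivity argument of [5]. We include the proof because we need the explicit bound.

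**Lemma 1** ($\mathrm{RCA}_0$). *For every $h$ there is $c$ such that, for every nonempty minor-closed $\mathcal C$ omitting $K_h$ and all $m,n\ge1$,*
$$\log u_{\mathcal C}(n)\le\lceil n/m\rceil\,\bigl(\log u_{\mathcal C}(m)+c\,m^{3/4}\bigr).$$

*Proof:* Write $u=u_{\mathcal C}$. By (F1), $u(k+1)\le(k+2)^du(k)$.

Let $n=n_1+n_2$ and let $G\in\mathcal C$ have at most $n$ vertices. Recursive use of (F2) gives a path-decomposition with bags of size at most $s=\lfloor6h^{3/2}\sqrt n\rfloor$. Order the vertices by first appearance, and let $A$ consist of the first $n_1$ (or of all, if there are fewer). The vertices of $A$ with a neighbour outside $A$ lie in one bag. Hence $G$ arises from $G[A]$ and an induced subgraph with at most $\min(n_2+s,n)$ vertices by identifying at most $s$ pairs of vertices. This gives
$$u(n)\le(n+1)^{(d+2)s}u(n_1)u(n_2)\le 2^{c_0n^{3/4}}u(n_1)u(n_2),$$
with $c_0$ depending only on $h$. For $k\ge2$ we have $\lfloor k/2\rfloor^{3/4}+\lceil k/2\rceil^{3/4}\ge\frac76k^{3/4}$. Induction on $k$ therefore yields
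$$\log u(km)\le k\log u(m)+6c_0m^{3/4}(k-k^{3/4}).$$
Take $c=6c_0$ and $k=\lceil n/m\rceil$. □

Letting first $n$ and then $m$ tend to infinity shows that
$$\gamma(\mathcal C)=\lim_{n\to\infty}u_{\mathcal C}(n)^{1/n}$$
exists. The case $m=1$ gives the known bound $u_{\mathcal C}(n)\le b^n$, with $b$ depending only on $h$ [15, 2].

### 1.4 Phase transition results

Throughout, $\rho$ is a positive rational. For a function $H$ with primitive recursive graph we use the inverse
$$H^{-1}(i)=1+\max\{x\le i: H(0),\dots,H(x-1)\le i\}.$$
Provably in $\mathrm I\Sigma_1$, this function is nondecreasing, and it is unbounded if and only if $H$ is total.

**Theorem 3** (All graphs). *Let $\mathsf T$ be a theory between $\mathrm I\Sigma_1$ and $\Pi^1_1\text{-}\mathrm{CA}_0$.*

1. *$\mathrm{RCA}_0$ proves that for every nondecreasing $g\colon\mathbb N\to\mathbb N\setminus\{0\}$,*
$$\mathrm{GM}_{\log/g}\ \leftrightarrow\ (\mathrm{GM}_{\mathrm{id}}\ \vee\ g\text{ is unbounded}).$$
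2. *$\mathsf P^+\nvdash\mathrm{GM}_{\rho\log}$ for every $\rho$.*
3. *$\mathsf T\vdash\mathrm{GM}_{\log/H^{-1}}$ if $\mathsf T$ proves that $H$ is total.*
4. *$\mathsf T\nvdash\mathrm{GM}_{\log/H^{-1}}$ if $H$ eventually dominates every provably total recursive function of $\mathsf T$.*

For example, for the Hardy functions $H_\alpha$ with $\alpha\le\varepsilon_0$,
$$\mathrm{PA}\vdash\mathrm{GM}_{\log/H_\alpha^{-1}}\iff\alpha<\varepsilon_0 .$$

**Theorem 4** (Planar graphs). *Let $\mathcal P$ be the class of planar graphs and $\gamma=\gamma(\mathcal P)$. Let $\mathcal C$ consist of all graphs, or of all connected graphs, embeddable in a fixed surface.*

1. *$\mathsf P^+\nvdash\mathrm{GM}_{\rho\log}(\mathcal C)$ if $\rho\log\gamma>1$.*
2. *$\mathrm I\Sigma_1\vdash\mathrm{GM}_{\rho\log}(\mathcal C)$ if $\rho\log\gamma<1$.*
3. *$\mathrm{RCA}_0\vdash\mathrm{GM}_{\log/\log\gamma}(\mathcal P)$.*

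A minor-closed class which omits a planar graph has bounded tree-width [17]. By Theorem 2(2), $\mathsf P^+$ then proves $\mathrm{GM}_{\mathrm{id}}(\mathcal C)$. For the remaining classes we define the minor-closed class
$$\mathcal C^\circ=\{G: G\sqcup P\in\mathcal C\text{ for every planar }P\}.$$

**Theorem 5** (Minor-closed classes). *Let $\mathcal C\supseteq\mathcal P$ be a proper minor-closed class.*

1. *$\mathsf P^+\nvdash\mathrm{GM}_{\rho\log}(\mathcal C)$ if $\rho\log\gamma(\mathcal C^\circ)>1$.*
2. *$\mathsf P^+\vdash\mathrm{GM}_{\rho\log}(\mathcal C)$ if $\rho\log\gamma(\mathcal C^\circ)<1$.*
3. *$\mathrm I\Sigma_1\vdash\mathrm{GM}_{\rho\log}(\mathcal C)$ if $\rho\log\gamma(\mathcal C)<1$.*

If $\mathcal C=\mathcal C^\circ$, all theories from $\mathrm I\Sigma_1$ to $\mathsf P^+$ have the same threshold. This applies to apex graphs, to linklessly embeddable graphs and to $K_h$-minor-free graphs for $h\ge5$.

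The forward implication in Theorem 3(1) and all unprovability statements are proved in Section 2. The other items are proved in Section 3. The provability statements for planar graphs already appear in [4] and are included for completeness.

## 2 Lower bounds

The construction in [16] has three ingredients: a hard instance stretched over long intervals, an extremal instance for a constant parameter on each interval, and a device which stops the two from interfering. Here the hard instance is a bad sequence of connected graphs. The constant-parameter instance lists the small members of a class $\mathcal D$. We keep the two apart by choosing the hard graphs outside $\mathcal D$. Slowing down bad sequences by padding goes back to Friedman and is also used in [12, 20, 4].

**Lemma 2** (Padding, $\mathrm{RCA}_0$). *Let $\mathcal D$ be minor-closed with $\log u_{\mathcal D}(n)\ge\theta n$ for all $n\ge n_0$, where $\rho\theta>1$. Let $G_1,\dots,G_N$ be a bad sequence of connected graphs outside $\mathcal D$ with $|G_j|\le aj$. Take an integer $t\ge n_0$ with $a+t\le\rho\theta t$. Then there is a bad sequence of length at least $N$ whose terms $F_i$ have the form $G_j\sqcup Q$ with $Q\in\mathcal D$ and satisfy*
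$$|F_i|\le a+t+\rho\log i.$$

*Proof:* At stage $j=1,\dots,N$, list all $G_j\sqcup Q$ with $Q\in\mathcal D$ and $|Q|\le tj$, by nonincreasing number of vertices plus edges. These graphs are distinct, so each stage is bad.

Suppose $G_j\sqcup Q\preceq G_k\sqcup Q'$ with $j<k$. As $G_j$ is connected, it is a minor of $G_k$ or of $Q'$. The first contradicts badness and the second contradicts $G_j\notin\mathcal D$.

If $F_i$ belongs to stage $j$, then $\log i\ge\theta t(j-1)$, by the length of the preceding stage. Hence $|F_i|\le(a+t)j\le a+t+\rho\log i$. □

### 2.1 All graphs

**Lemma 3** ($\mathrm{RCA}_0$). *Let $\mathcal D$ be the class of $K_{k+3}$-minor-free graphs. Then $u_{\mathcal D}(n)\ge k^{n-k}/(2n^k)$ for $n>k$.*

*Proof:* Take a path on $n-k$ vertices and $k$ further numbered vertices. Join each vertex of the path to one numbered vertex. The result lies in $\mathcal D$, because deleting $k$ vertices leaves a forest. The choices can be recovered from the isomorphism type once we specify the numbered vertices and the direction of the path. □

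**Theorem 6** ($\mathrm{RCA}_0$). *For every integer $c\ge1$, $\mathrm{GM}_{\log/c}$ implies $\mathrm{GM}_{\mathrm{id}}$.*

*Proof:* Let $G^*$ be $G$ with a new vertex, its apex, joined to all other vertices. We claim that $G^*\preceq F^*$ implies $G\preceq F$. Some $G^*-v$ has a model avoiding the apex of $F^*$. Every $G^*-v$ contains a copy of $G$, since the apex can replace $v$. This proves the claim.

Take $k=2^{c+2}$ in Lemma 3, so that $\log u_{\mathcal D}(n)\ge(c+1)n$ for large $n$. Given a bad sequence with $|G_j|\le x+j$, apply $*$ to each term $k+3$ times. We obtain a bad sequence of connected graphs outside $\mathcal D$ whose $j$th term has at most $aj$ vertices, where $a=x+k+4$. Apply Lemma 2 with $\rho=1/c$ and $\theta=c+1$. It shows that the length is less than $M_{\log/c}(a+t)$, with $t$ depending only on $c$ and $x$. □

If $g$ is bounded by $c$ then $\log/c\le\log/g$. So Theorem 6 gives the forward implication in Theorem 3(1).

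### 2.2 Planar graphs

Write $\mathcal C_w$ for the class of members of $\mathcal C$ of path-width at most $w$. The following estimate is a form of the supermultiplicativity argument of [6].

**Lemma 4.** *For $k,w\ge1$ and $n=k(w+1)$ we have $u_{\mathcal P}(w)^k\le n^2u_{\mathcal P_w}(n)$. Hence $\sup_w\gamma(\mathcal P_w)=\gamma(\mathcal P)$.*

*Proof:* Given planar $Q_1,\dots,Q_k$ with at most $w$ vertices each, add to each $Q_i$ a *hub* joined to one vertex of each of its components. Join the hubs in a path. The result lies in $\mathcal P_w$ and has $\sum(|Q_i|+1)$ vertices. Together with its first and last hub it determines the sequence. This proves the inequality, which gives $\gamma(\mathcal P_w)\ge u_{\mathcal P}(w)^{1/(w+1)}$. □

Next we need hard planar graphs of large path-width. Representing labels by the sizes of cuts is the idea of [8]. We give a version with the properties needed here.

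**Lemma 5.** *Let $n\ge1$, $s=2n+1$ and $m>2s^2$. To every tree $T$ with labels below $n$ one can assign a $2$-connected planar graph $G(T)$ containing the $m\times m$ grid, such that $|G(T)|\le4(m+s)^2|T|$ and*
$$G(T)\preceq G(T')\ \Rightarrow\ T\le T'.$$

*Proof:* Form $T^+$ by adding a new root $o$ with label $-1$ below the root of $T$. The edge $e$ from a vertex $y$ to its parent gets *capacity* $c(e)=n+1+l(y)$. All capacities lie in $[n+1,2n]$.

For each $x\in T^+$ take a square grid $Q_x$ of side $m(x)=m+n-l(x)$. Prolong its top $s$ rows to the right, forming a grid of height $s$ which we call the *strip* of $x$. The strip consists of consecutive *cells*, one for each edge $e$ of $T^+$ at $x$, and the cell for $e$ has $c(e)$ columns. For each $e$, join the top rows of its two cells by a matching without crossings. The resulting graph $G(T)$ is planar and $2$-connected, and has the stated size.

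Fix a model of $G=G(T)$ in $G'=G(T')$. Denote the squares of $G'$ by $Q'_z$. Given $X\subseteq V(G')$, call a vertex or subgraph of $G$ *clear* if its branch sets avoid $X$. At most $|X|$ vertices are not clear. If $|X|\le s$, the clear rows and columns of $Q_x$ form a connected graph with at least $m(x)^2-s^2$ vertices. Their branch sets lie in one component $C_x(X)$ of $G'-X$.

*Locating the squares.* Let $X_z$ be the first column of the strip of $z$ in $G'$, so that $Q'_z$ is a component of $G'-X_z$. Contracting all cells and squares of $G'$ gives a tree in which the squares are leaves. So $G'$ has a tree-decomposition in which every bag is a union of at most two cells or a set $Q'_z\cup X_z$.

A *cross* of $Q_x$ is the union of a row and a column. The models of the crosses are connected and pairwise intersecting, so some bag meets all of them. A set of fewer than $m$ vertices cannot do so, and two cells have fewer than $m$ vertices. Hence the bag is some $Q'_z\cup X_z$. Considering a cross which is clear for $X_z$, we get $C_x(X_z)=Q'_z$. Put $\varphi(x)=z$.

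At least $m(x)^2-s^2$ vertices of $Q_x$ have their branch sets inside $Q'_{\varphi(x)}$. Since $2m>s^2$, this forces $m(\varphi(x))\ge m(x)$, that is,
$$l(\varphi(x))\le l(x).\tag{1}$$
In particular $\varphi$ maps the new root to the new root. Since $2(m^2-s^2)>(m+s)^2$, the map $\varphi$ is injective.

*Comparing capacities.* For an edge $e=xy$ of $T^+$, let $\pi(e)$ be the path from $\varphi(x)$ to $\varphi(y)$ in $T'^+$. Fix an edge $e'$ of $T'^+$ and let $X$ be the top row of one of its cells. Then $|X|=c(e')<s$, and $X$ separates the parts of $G'$ built on the two sides of $e'$. For every $x$, both $C_x(X)$ and $Q'_{\varphi(x)}$ contain more than half of the branch sets of $Q_x$. So $C_x(X)$ lies on the side of $\varphi(x)$.

Suppose $e=xy$ and $e'\in\pi(e)$, so that $C_x(X)\ne C_y(X)$. Each matching edge of $e$, together with the two strip columns at its ends, forms a path in $G$. This path is not clear. Otherwise it would join a clear prolonged row of $Q_x$ to a clear prolonged row of $Q_y$, and such rows exist because $|X|<s$. The paths belonging to distinct matching edges of $G$ are disjoint. Therefore
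$$\sum_{e:\ e'\in\pi(e)}c(e)\le c(e').\tag{2}$$

*The embedding.* Any two capacities sum to more than $2n$, so by (2) the paths $\pi(e)$ are edge-disjoint. A path of $T^+$ is thus mapped to a walk without repeated edges, which in a tree is a path. The infimum of $x$ and $y$ is the unique vertex on all three paths between $o$, $x$ and $y$. Hence $\varphi$ preserves infima.

If $y$ is a child of $x$ and $\varphi(x)<z\le\varphi(y)$, then (2), applied to the edge below $z$, gives $l(z)\ge l(y)$. This includes the gap condition, and with (1) it shows that labels are preserved. So $\varphi$ restricts to an embedding of $T$ into $T'$. □

**Theorem 7.** *Let $\mathcal D$ be a minor-closed class of bounded path-width with $\rho\log\gamma(\mathcal D)>1$. Suppose $P\sqcup Q\in\mathcal C$ for all $P\in\mathcal P$ and $Q\in\mathcal D$. Then there is a primitive recursive $p$ with*
$$M^{\mathcal C}_{\rho\log}(p(n,a))\ge E(n,a).$$
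*Consequently $\mathsf P^+\nvdash\mathrm{GM}_{\rho\log}(\mathcal C)$.*

*Proof:* Fix a rational $\theta$ with $1/\rho<\theta<\log\gamma(\mathcal D)$. Then $\log u_{\mathcal D}(k)\ge\theta k$ for all large $k$. Given $n$, apply Lemma 5 with $m$ also exceeding the path-width bound of $\mathcal D$. No $G(T)$ lies in $\mathcal D$, since it contains the $m\times m$ grid.

A bad sequence of trees with $|T_j|\le aj$ now gives a bad sequence $G(T_j)$ satisfying the hypotheses of Lemma 2, with $4(m+s)^2a$ in place of $a$. That lemma gives the inequality, and Theorem 2(1) gives unprovability. □

**Corollary 8.** *Theorem 4(1) and Theorem 3(2) hold.*

*Proof:* Let $\rho\log\gamma(\mathcal P)>1$. By Lemma 4, Theorem 7 applies to $\mathcal C=\mathcal P$ and some $\mathcal D=\mathcal P_w$.

To obtain connected planar graphs, modify Lemma 2 by joining each component of $Q$ to $G_j$ with one edge. The graphs in a stage remain distinct, because $G_j$ is the only block outside $\mathcal D$ and deleting it leaves $Q$. The comparison between stages remains valid, because a $2$-connected minor of a graph is a minor of one of its blocks. Every class in Theorem 4 contains the connected planar graphs, so Theorem 4(1) follows.

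In particular $\mathsf P^+\nvdash\mathrm{GM}_{\mathrm{id}}$, and Theorem 6 gives Theorem 3(2). □

### 2.3 Minor-closed classes

An arbitrary minor-closed class need not be closed under joining graphs by edges, so the proof of Lemma 4 is not available. Instead we find long path-like minors inside graphs which already belong to the class. We use the following theorem of Hodor, La, Micek and Rambaud [9].

**Lemma 6.** *Let $Z$ be a set of vertices of a graph $K$, and let $\ell\ge1$. At least one of the following holds.*

1. *There are disjoint connected sets $B_1,\dots,B_\ell$ in $K$, each meeting $Z$, with $B_i$ adjacent to $B_{i+1}$ for all $i<\ell$.*
2. *A superset of $Z$ can be deleted in $\ell^2$ rounds, where each round deletes at most one vertex from each current component.*

*Proof:* If (1) fails, [9] gives a rooted forest of height at most $\binom\ell2$ on a set $U\supseteq Z$ with two properties. Adjacent vertices of $U$ are comparable, and the neighbours of each component of $K-U$ lie on one branch. In a connected subgraph meeting $U$, one vertex of $U$ is therefore an ancestor of all the others. In each round, delete that vertex from each component meeting $U$. □

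**Lemma 7.** *Every nonempty proper minor-closed class $\mathcal C$ satisfies $\gamma(\mathcal C)=\sup_w\gamma(\mathcal C_w)$.*

*Proof:* Fix $\beta>\sup_w\gamma(\mathcal C_w)$, so $\beta>1$. We show $\gamma(\mathcal C)\le\beta$. Let $d$ and $b$ be as in Section 1.3 and fix an integer $r\ge1$. Constants in $O$-notation depend only on $\mathcal C$.

*Step 1: diagrams.* Let $G\in\mathcal C$ have at most $n$ vertices. As in [11], apply (F2) repeatedly until all components have at most $r$ vertices. The deleted set $X$ has size $O(n/\sqrt r)$. To see this, charge each separator evenly to the component it splits. The charges on a vertex increase geometrically and the last is $O(1/\sqrt r)$.

A standard argument shows that the components of $G-X$ have $O(|X|+1)$ different neighbourhoods. Take one component for each neighbourhood and treat these in turn. If the neighbourhood contains two currently nonadjacent vertices, use the component to add an edge between them. The final graph on $X$ is a minor of $G$. By (F1) it has at most $d|X|$ edges and at most $2^d|X|+1$ cliques. Every neighbourhood either added an edge or is one of these cliques.

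Group components with equal neighbourhoods into *pieces* of at most $2r$ vertices, so that for each neighbourhood at most one piece has fewer than $r$ vertices. In each piece, contract one component to a vertex, called a *node*, and delete the other components. This gives a minor $S$ of $G$ with $|S|=O(n/\sqrt r+1)$.

Since $S$ has at most $d|S|$ edges, the pieces with more than $r$ neighbours contain at most $2d|S|$ vertices in total. Move these vertices into $X$ and form $S$ again from the other pieces. We still have $|S|=O(n/\sqrt r+1)$. The nodes are pairwise nonadjacent and now have degree at most $r$.

Number the edges at each node $z$ by $1,\dots,\deg z$. Label $z$ with its *type*: the isomorphism type of its piece together with the numbered neighbours and the edges from the piece to them. Give all other vertices and edges the label $0$. We call the result a *diagram*. It determines $G$. The number $\tau$ of possible types is finite.

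*Step 2: fragments and chains.* Take distinct vertices $x_1,\dots,x_k$ of a diagram $S$ and a component $K$ of $S-\{x_1,\dots,x_k\}$. The labelled graph induced on $K\cup\{x_1,\dots,x_k\}$, with the ordered *roots* $x_i$, is a *$k$-fragment*. We denote it by $K$ and count fragments up to isomorphism.

The roots are not counted in $|K|$. Let $\sigma(K)$ be the total size of the pieces of the non-root nodes. All neighbours of these nodes belong to the fragment. The *outline* of a fragment is obtained by replacing each type by the size of its piece.

Choose $L>r+1$ such that $u_{\mathcal C_{6r}}(m)\le\beta^m$ for all $m\ge L$. A sequence $z_1,\dots,z_L$ of non-root nodes is a *chain* if the fragment contains a set $Y$ and disjoint connected sets $A_1,\dots,A_L$ avoiding $Y$, such that $A_i$ is adjacent to $A_{i+1}$ and
$$z_i\in A_i,\qquad Y\subseteq N(z_i)\subseteq A_i\cup Y.$$
This depends only on the outline.

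**Claim 1.** *Fix an outline and a chain in it whose pieces have total size $\sigma$ and whose nodes have total degree $\nu$. Among the fragments with this outline, at most $\beta^\sigma(41\beta r^2)^\nu$ sequences of types occur on the chain.*

Put $N_i=N(z_i)$. Partition $A_i-z_i$ into connected sets, each containing exactly one vertex of $N_i\setminus Y$, and contract these sets. An edge between $A_i$ and $A_{i+1}$ is incident with neither $z_i$ nor $z_{i+1}$. It therefore becomes an edge between $N_i\setminus Y$ and $N_{i+1}\setminus Y$, which we call a *link*. Choose one link for each $i<L$. Make all these choices once, for the outline. Note that the sets $N_i\setminus Y$ are disjoint and nonempty, so $\nu\ge L$.

Given a sequence of types which occurs, let $J$ consist of the $L$ pieces, the set $W=\bigcup N_i$, the edges from the pieces to $W$, and the links. Then $J$ is a minor of any graph from which the fragment arose, so $J\in\mathcal C$. Two consecutive pieces with their neighbourhoods have at most $6r$ vertices, and these sets form a path-decomposition. Thus $J\in\mathcal C_{6r}$. The number $m=|J|$ is fixed by the outline and satisfies $L\le m\le\min(\sigma+\nu,3rL)$. So there are at most $\beta^{\sigma+\nu}$ possibilities for $J$.

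To recover the types from $J$, first specify $W$. The number of choices is
$$\binom m{|W|}\le r^{|W|}(1+1/r)^m\le r^\nu e^{3L}.$$
The components of $J-W$, grouped by neighbourhood, are the pieces. The links order the pieces up to reversal. There are at most $r^\nu$ ways to number the neighbourhoods. Since $2e^{3L}r^{2\nu}\le(41r^2)^\nu$, the claim follows.

**Claim 2.** *There is $\ell$, depending only on $r$ and $L$, such that if a set $Z$ of nodes of $K$ satisfies Lemma 6(1), then $Z$ contains a chain.*

Choose $z_i\in B_i\cap Z$ and write $B[i,j)=B_i\cup\dots\cup B_{j-1}$. The sets $N(z_i)$ have size at most $r$. By the sunflower lemma, if $\ell$ is large there is a large set of indices on which all pairwise intersections of these sets equal one set $Y$.

Colour each triple $i<j<k$ of these indices by the answers to two questions. Does $z_i$ have a neighbour in $B[j,k)$? Does $z_k$ have a neighbour in $B[i,j)$? For large $\ell$, Ramsey's theorem gives a homogeneous set $i_0<\dots<i_{2L}$. Both answers are negative on it, since otherwise $z_{i_0}$ or $z_{i_{2L}}$ would have at least $2L-1>r$ neighbours.

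For $1\le j\le L$ put $z'_j=z_{i_{2j-1}}$ and $B'_j=B[i_{2j-2},i_{2j})$. Then $z'_j\in B'_j$, and $z'_j$ has no neighbour in $B'_k$ for $k\ne j$. In particular $Y$ avoids every $B'_k$. The sets $A_j=B'_j\cup(N(z'_j)\setminus Y)$ show that $z'_1,\dots,z'_L$ is a chain. This proves the claim.

*Step 3: covering by chains.* Let $\mu_0(K)$ be the least number of non-root nodes left uncovered by a family of pairwise disjoint chains. Only the nodes of the chains need be disjoint; the sets witnessing different chains may overlap. Define
$$\mu_{j+1}(K)=\min\Bigl(\mu_j(K),\ \min_{x\in K}\sum_{K'}\mu_j(K')\Bigr).$$
Here $K'$ ranges over the components of $K-x$, regarded as fragments with the additional root $x$. We show by induction on $t$ that every fragment satisfies
$$\mu_{t\ell^2}(K)\le |K|/(t+1).\tag{3}$$

The case $t=0$ is trivial. For the induction step, let $Z$ be the uncovered set of an optimal family, so $|Z|=\mu_0(K)$. It contains no chain. By Claim 2 and Lemma 6, a superset of $Z$ can be deleted in $\ell^2$ rounds. Applying the induction hypothesis to the remaining components gives
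$$\mu_{(t+1)\ell^2}(K)\le\min\Bigl(|Z|,\frac{|K|-|Z|}{t+1}\Bigr)\le\frac{|K|}{t+2}.$$

*Step 4: summation.* Put
$$R=b\,(2r+1)\bigl(41\beta r^2(r+1)\bigr)^d,\qquad \omega_j(K)=\beta^{-\sigma(K)}(2R)^{-|K|}\tau^{-\mu_j(K)}.$$
We show by induction on $j$ that, for every $k$, the sum of $\omega_j$ over all $k$-fragments is finite.

The underlying graph of a $k$-fragment with $|K|=q$ lies in $\mathcal C$ and has at most $d(q+k)$ edges. So the number of outlines is at most
$$(q+k)^k\bigl(b(2r+1)(r+1)^d\bigr)^{q+k}.$$
Fix an outline and apply Claim 1 to each chain of an optimal family. Allow arbitrary types at the roots and at the uncovered nodes. The outline then belongs to at most
$$\tau^{k+\mu_0(K)}\beta^{\sigma(K)}(41\beta r^2)^{d(q+k)}$$
fragments. Hence the fragments with $|K|=q$ contribute at most $(\tau R)^k(q+k)^k2^{-q}$ to the sum of $\omega_0$. This is summable over $q$.

For the induction step, either $\omega_{j+1}(K)=\omega_j(K)$, or there is $x\in K$ with $\omega_{j+1}(K)\le\prod_{K'}\omega_j(K')$, the product being over the components of $K-x$. The fragment $K$ is determined by the multiset of these $(k+1)$-fragments and by the labelled graph on $x_1,\dots,x_k,x$. There are finitely many such labelled graphs. The sum of the products over all finite multisets of $(k+1)$-fragments is
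$$\prod_{K'}\bigl(1-\omega_j(K')\bigr)^{-1}.$$
This is finite, because $\omega_j\le1/2$ and $\omega_j$ is summable. The induction is complete.

Finally choose $t$ with $\tau\le2^{t+1}$ and let $j=t\ell^2$. By (3),
$$\omega_j(K)\ge\beta^{-\sigma(K)}(4R)^{-|K|}.$$
A diagram is a multiset of $0$-fragments. Give it the product of their weights $\omega_j$. As above, the total weight of all diagrams is finite. Each $G\in\mathcal C$ with at most $n$ vertices has a diagram of weight at least $\beta^{-n}(4R)^{-O(n/\sqrt r+1)}$, and distinct graphs have distinct diagrams. Therefore
$$\gamma(\mathcal C)\le\beta\,(4R)^{O(1/\sqrt r)}.$$
As $R$ is polynomial in $r$, letting $r\to\infty$ gives $\gamma(\mathcal C)\le\beta$. □

**Corollary 9.** *Theorem 5(1) holds.*

*Proof:* By Lemma 7, some $\mathcal D=(\mathcal C^\circ)_w$ satisfies $\rho\log\gamma(\mathcal D)>1$. Theorem 7 applies by the definition of $\mathcal C^\circ$. □

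### 2.4 Sharpening

The next lemma is Theorem 3(4). It plays the part of the sharpening lemmas in [16].

**Lemma 8.** *Let $\mathsf T$ lie between $\mathrm I\Sigma_1$ and $\Pi^1_1\text{-}\mathrm{CA}_0$. If $H$ eventually dominates every provably total recursive function of $\mathsf T$, then $\mathsf T\nvdash\mathrm{GM}_{\log/H^{-1}}$.*

*Proof:* Otherwise, by Theorem 6, $\mathsf T$ proves that $M_{\mathrm{id}}$ is total or $H$ is total. So $\min(M_{\mathrm{id}},H)$ is provably total in $\mathsf T$. It is then eventually smaller than $H$, and so eventually equal to $M_{\mathrm{id}}$. Thus a provably total function of $\mathsf T$ bounds $M_{\mathrm{id}}$, which contradicts $\mathsf P^+\nvdash\mathrm{GM}_{\mathrm{id}}$. □

## 3 Upper bounds

The upper bounds also come from the constant-parameter estimates.

**Lemma 9** (Upper bounds, $\mathrm{RCA}_0$). *Suppose $u_{\mathcal D}(n)\le A2^{\theta n}$ and $f(i)\le y+\rho\log i$ for all $n,i$, where $\theta>0$ and $\rho\theta<1$. For every $x$ there is $n_0$ with the following property. In any bad sequence with $|G_i|\le x+f(i)$, fewer than $n/2$ of the first $n$ terms lie in $\mathcal D$ whenever $n\ge n_0$.*

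*Proof:* These terms are distinct and have at most $x+y+\rho\log n$ vertices. So there are at most $A2^{\theta(x+y)}n^{\rho\theta}$ of them. □

**Corollary 10** ($\mathrm{RCA}_0$). *If $g\colon\mathbb N\to\mathbb N\setminus\{0\}$ is nondecreasing and unbounded, then $\mathrm{GM}_{\log/g}$ holds.*

*Proof:* Fix $x$. In a bad sequence with $|G_i|\le x+\log i/g(i)$, the first term is a minor of $K_{x+1}$. All later terms therefore lie in the class $\mathcal D$ of $K_{x+1}$-minor-free graphs. By Lemma 1, $u_{\mathcal D}(n)\le2^{\theta n}$ for some positive integer $\theta$.

Choose $i_0\ge1$ with $g(i_0)\ge2\theta$. Then $\log i/g(i)\le\log i_0+\log i/(2\theta)$ for all $i\ge1$. By Lemma 9 the sequence has length less than $\max(n_0,2)$. □

Since $\log i/g(i)\le i$, this completes Theorem 3(1). Theorem 3(3) follows by taking $g=H^{-1}$.

**Corollary 11.** *Theorem 5(3) and Theorem 4(2) hold.*

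*Proof:* Choose a rational $\theta$ with $\log\gamma(\mathcal C)<\theta<1/\rho$, and then $m$ with $\log u_{\mathcal C}(m)+cm^{3/4}<\theta m$. This single inequality can be checked by computation. By Lemma 1, $\mathrm{RCA}_0$ proves $u_{\mathcal C}(n)\le2^{\theta(n+m)}$ for all $n$. Apply Lemma 9 with $\mathcal D=\mathcal C$.

For Theorem 4(2), use McDiarmid's theorem that the unlabelled graphs on any fixed surface have growth constant $\gamma(\mathcal P)$ [14]. □

**Corollary 12.** *Theorem 4(3) holds.*

*Proof:* Work in $\mathrm{RCA}_0$ and write $u=u_{\mathcal P}$. Lemmas 1 and 4 define $\gamma$ as a real number, through the bounds
$$\frac{\log u(m)}{m+1}\le\log\gamma\le\frac{\log u(m)+cm^{3/4}}m .$$
In particular $\gamma>1$ and $u(n)\le\gamma^{n+1}$.

Let $S_m$ be the sum of $\gamma^{-|Q|-1}$ over all planar $Q$ with $|Q|\le m$. The construction in Lemma 4 gives, for every $k\ge1$,
$$S_m^k\le\sum_{n\le k(m+1)}n^2u(n)\gamma^{-n}\le\gamma\,k^3(m+1)^3 .$$
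Hence $S_m\le1$. The partial sums of $\sum u(n)\gamma^{-n}$ are therefore at most $\gamma^2/(\gamma-1)$.

Given $x$, we can thus choose $n$ with $2u(n)\le\gamma^{n-x}$. In a sequence of length $u(n)+1$ with $|G_i|\le x+\log i/\log\gamma$, all terms have at most $n$ vertices. So two of them coincide. □

The last corollary, and no other result of this paper, uses the irrelevant vertex theorem of Robertson and Seymour [17]. We need the form in which a whole subwall is irrelevant.

**Lemma 10.** *For all $h,q$ there is $w$ such that every $K_h$-minor-free graph $G$ of tree-width greater than $w$ has a set $X$ of vertices with these properties: $G[X]$ has the $q\times q$ grid as a minor, and every minor of $G$ with at most $h$ vertices is a minor of $G-X$.*

*Proof:* See [3], and also [18]. By the flat wall theorem, after deleting a bounded set of vertices $G$ has a large flat wall, which can be taken homogeneous. The theorem of [3] on homogeneous walls says that the compass of a central subwall of prescribed height is irrelevant for minors of bounded size. Take $X$ to be its vertex set. □

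**Corollary 13.** *Theorem 5(2) holds.*

*Proof:* For each of the finitely many excluded minors $F$ of $\mathcal C^\circ$, choose a planar $P_F$ with $F\sqcup P_F\notin\mathcal C$. Choose $q$ so that the $q\times q$ grid has every $P_F$ as a minor. Choose $h\ge\max|F|$ with $K_h\notin\mathcal C$, and take $w$ from Lemma 10.

A graph in $\mathcal C\setminus\mathcal C^\circ$ has some $F$ as a minor. If its tree-width exceeded $w$, it would have $F\sqcup P_F$ as a minor, which is impossible. So all graphs in $\mathcal C\setminus\mathcal C^\circ$ have tree-width at most $w$. This is a true $\Pi^0_1$ sentence.

Now work in $\mathsf P^+$ and fix $x$. As in Corollary 11, Lemma 9 applies to $\mathcal D=\mathcal C^\circ$. Take a bad sequence in $\mathcal C$ with $|G_i|\le x+\rho\log i$. Its $j$th term outside $\mathcal C^\circ$ has index at most $n_0+2j$. That term therefore has at most $x'+j$ vertices, where $x'$ depends only on $x$. By Theorem 2(2), the number of such terms is bounded by some $N'$ depending only on $x$. By Lemma 9, the whole sequence has length at most $\max(n_0,2N')$. □

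## 4 Observations on the transitions

Conjecture 1 in the arXiv version of [16] proposes a general rule. Suppose that $M_f$ is monotone in $f$, that $\mathsf T$ does not prove $M_{\mathrm{id}}$ total, and that $l(k)\le M_k(x)$ for some $x$ and all large $k$. The rule says that $\mathsf T$ does not prove $M_{l^{-1}}$ total.

The graph minor theorem is a counterexample. Here $M_k(0)\ge2^{\binom k2}/k!$, so we may take $l(k)=2^{\lfloor k^2/4\rfloor}$. Then $l^{-1}(i)\le2\sqrt{\log i}+O(1)$, and Theorem 3(1) gives $\mathrm I\Sigma_1\vdash\mathrm{GM}_{l^{-1}}$. The rule fails because the first term of a bad sequence confines all later terms to a class of exponential growth. Constant parameters do give the right threshold when they are evaluated in those classes.

For strong theories even the growth constant of the class itself can mislead. Let $\mathcal C$ consist of the planar graphs and the graphs of path-width at most $k+1$. The graphs of Lemma 3 show that $\gamma(\mathcal C)\ge k$. However $\mathcal C^\circ=\mathcal P$, so for $\mathsf P^+$ this class has the planar threshold for every $k$.

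Theorem 5 locates the threshold but does not decide provability at the critical slope $1/\log\gamma(\mathcal C^\circ)$ itself. For planar graphs Theorem 4(3) decides it. We leave the general case open.
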